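\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\onto}{\twoheadrightarrow}
\let\emptyset\varnothing

\begin{document}

\title[Optimal approximations to $m$-coloured hypergraphs]{Optimal approximations to $m$-coloured complete infinite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 05C63, 05C65}

\begin{abstract}
Suppose that the $r$-element subsets of $\N$ are coloured with $k$ colours, all of which are used, and let $m\le k$. Kittipassorn and Narayanan showed that some infinite set spans a number of colours within $c_rm^{1-1/r}+O(m^{1-2/r})$ of $m$, for an explicit constant $c_r$. We determine the best possible bound exactly, for every $r$ and every $m$. It never exceeds $c_r(m-1)^{1-1/r}$, and for graphs it equals $\lfloor\sqrt{(m-1)/2}\rfloor$. We deduce this from a characterisation of the intervals that must contain the number of colours of some infinite set, which also proves a conjecture of Kittipassorn and Narayanan. Finally, for every $k$ we construct a $k$-colouring of the complete graph on $\N$ whose infinite complete subgraphs realise only $O(k^{3/4}\log k)$ different numbers of colours, and we obtain the bound $k^{2/(r+1)+o(1)}$ for $r\ge3$. This answers a question of Narayanan and its extension to hypergraphs.
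\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's Theorem~\cite{Ramsey}, every finite colouring of the edges of an infinite complete uniform hypergraph has an infinite complete subhypergraph on which just one colour appears. Erickson~\cite{Erickson} asked which other numbers of colours must appear in this way. Here we determine how close to a prescribed number one can always get.

We use the notation of~\cite{KN}. Throughout, $r\ge2$ is an integer, $X^{(r)}$ is the set of $r$-element subsets, or \emph{edges}, of a set $X$, and $[n]=\{1,\dots,n\}$. A \emph{$k$-colouring} is a surjection $\Delta:\N^{(r)}\onto[k]$. The number of colours on the edges of $X\subset\N$ is denoted by $\gamma(X)$, and $X$ is \emph{$m$-coloured} if $\gamma(X)=m$. Our object of study is
\[
\F_\Delta=\{\gamma(X): X\text{ is an infinite subset of }\N\}.
\]
Logarithms are natural, and implied constants depend only on $r$.

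If $k\ge2$, then $\F_\Delta$ contains $1$, $2$ and $k$. Erickson conjectured that whenever $k>m>2$, some $k$-colouring of $\N^{(2)}$ has $m\notin\F_\Delta$. This was proved by Stacey and Weidl~\cite{SW} when $k$ is large in terms of $m$, and recently by Ran{\dj}elovi\'c~\cite{Ran} when $m$ is large. In general, then, one has to settle for an approximation to $m$. The best guarantee in terms of $r$ and $m$ is
\[
E_r(m)=\max_{k\ge m}\ \max_{\Delta:\N^{(r)}\onto[k]}\ \min_{\hat m\in\F_\Delta}|m-\hat m|.
\]
The main theorem of Kittipassorn and Narayanan~\cite{KN} states that
\[
E_r(m)\le c_rm^{1-1/r}+O(m^{1-2/r}),\qquad\text{where } c_r=\frac{r}{2(r!)^{1/r}}.
\]
They also obtained $E_2(m)\le\sqrt{m/2}+1/2$, and showed that $c_r$ cannot be replaced by a smaller constant. To our knowledge, these bounds have not been improved since. Our main result is an exact formula.

\begin{theorem}\label{thm:approx}
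For all integers $r\ge2$ and $m\ge1$,
\[
E_r(m)=\left\lfloor\min_{n\ge r-1}\frac{(r-1)(m-1)+\binom nr}{2n-r+1}\right\rfloor.
\]
The minimum is attained at any integer $n\ge r-1$ satisfying
\[
\binom{n-1}r+\binom nr\le2(m-1)\le\binom nr+\binom{n+1}r.
\]
Moreover, $E_r(m)\le c_r(m-1)^{1-1/r}$, and $E_2(m)=\lfloor\sqrt{(m-1)/2}\rfloor$.
\end{theorem}

We shall derive this from a complete description of the intervals that $\F_\Delta$ cannot avoid. For $x\ge0$, let
\[
\lambda_r(x)=\min_{n\ge r-1}\frac{(r-1)x+\binom nr}{n},
\]
where, as above, $n$ ranges over the integers.

\begin{theorem}\label{thm:intervals}
For integers $r\ge2$ and $1\le p\le q$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\F_\Delta\cap[p,q]\ne\emptyset$ for every $k\ge p$ and every $k$-colouring $\Delta$ of $\N^{(r)}$.
\item[(ii)] $\F_\Delta\cap[p,q]\ne\emptyset$ for every $(q+1)$-colouring $\Delta$ of $\N^{(r)}$.
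\item[(iii)] $q-p+1\ge\lfloor\lambda_r(q)\rfloor$.
\end{enumerate}
\end{theorem}

Two problems were left open in~\cite{KN}, and we settle both. The first concerns the intervals $I_{r,n}=(\binom nr+1,\binom{n+1}r+1]$. Kittipassorn and Narayanan proved that $\F_\Delta$ meets $I_{r,n}$ if $k>\binom nr+1$ and either $r=2$ or $n$ is large in terms of $r$; another proof for $r=2$ appears in~\cite{Girao}. They noted that their argument works for $n\ge(5/2+o(1))r$, and conjectured that the conclusion holds whenever $I_{r,n}$ is nonempty. This is a special case of Theorem~\ref{thm:intervals}.

\begin{corollary}\label{cor:conj}
If $r\ge2$, $n\ge r-1$ and $k>\binom nr+1$, then $\F_\Delta\cap I_{r,n}\ne\emptyset$ for every $k$-colouring $\Delta$ of $\N^{(r)}$.
\end{corollary}

The second problem concerns the function
\[
\psi_r(k)=\min_{\Delta:\N^{(r)}\onto[k]}|\F_\Delta|.
\]
Since $1\in\F_\Delta$, Corollary~\ref{cor:conj} gives $\psi_r(k)\ge n-r+2$ whenever $n\ge r-1$ and $k\ge\binom nr+1$. Equality holds for $k=\binom nr+1$, as is shown by the `small-rainbow colouring' of~\cite{Nar,KN}, in which the edges of $[n]$ have distinct colours and all other edges share one further colour. For graphs, this lower bound is due to Narayanan~\cite{Nar}, and Gir\~ao~\cite{Girao} improved it by a constant factor for all $k$ not of the form $\binom n2+1$ or $\binom n2+2$.

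Upper bounds for general $k$ have been harder to come by. Narayanan~\cite{Nar} used estimates for the multiplication table problem to show that $\psi_2(k)=o(k)$ along a set of density one, the saving being roughly a small power of $\log\log k$. He asked whether $\psi_2(k)=o(k)$ holds without an exceptional set. The question was posed for every $r$ in~\cite{KN}, and the case of graphs is recorded as open in~\cite{Girao}. We answer it with a polynomial saving.

\begin{theorem}\label{thm:psi2}
For all $k\ge2$, we have $\psi_2(k)=O(k^{3/4}\log k)$.
\end{theorem}

\begin{theorem}\label{thm:psir}
Fix $r\ge3$. For all $k\ge2$, we have $\psi_r(k)=O(k^{2/(r+1)}(\log k)^{3/2})$.
\end{theorem}

As $\psi_r(k)=\Omega(k^{1/r})$, these exponents are within a factor of two of the truth for every $r$.

The proofs are given in the next section, and the final section describes what remains open.

\section{Proofs of the main results}

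Our upper bound on the gaps in $\F_\Delta$ follows the strategy of~\cite[Lemma~2.1]{KN}: represent the colours by distinct subsets of a finite set $A$, and delete a vertex that lies in few of these subsets. The estimates in~\cite{KN} depend on $|A|$. The new ingredient is a comparison with the traces of a complete hypergraph, which gives a sharp estimate for all sizes of $A$ at once.

We first record some properties of $\lambda_r$. For $n\ge r-1$, put
\[
L_n(x)=\frac{(r-1)x+\binom nr}{n}=\binom{n-1}{r-1}+\frac{r-1}{n}\left(x-\binom nr\right).
\]
Both $L_n$ and $L_{n+1}$ take the value $\binom n{r-1}$ at $x=\binom{n+1}r$, and $L_n$ has the larger slope. Thus $L_n(x)-L_{n+1}(x)$ has the same sign as $x-\binom{n+1}r$, and so
\begin{equation}\label{eq:pieces}
\lambda_r(x)=L_n(x)\qquad\text{whenever }\binom nr\le x\le\binom{n+1}r.
\end{equation}
Every $L_n$ has slope at most $1$, so the function $x-\lambda_r(x)=\max_n(x-L_n(x))$ is nondecreasing.

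\begin{lemma}\label{lem:degree}
Let $\cH$ be a family of $M$ distinct subsets of a nonempty finite set $A$, each of size at most $r$. Then some element of $A$ lies in at most $\lambda_r(M)$ members of $\cH$.
\end{lemma}

\begin{proof}
Let $a=|A|$, and let $D=\frac1a\sum_{B\in\cH}|B|$ be the average degree. Choose $n\ge r-1$ with $\binom nr\le M\le\binom{n+1}r$. By~\eqref{eq:pieces}, it suffices to show that $D\le L_n(M)$.

If $a\ge n+1$, then $D\le rM/(n+1)$. This is enough, because
\[
n\left(L_n(M)-\frac{rM}{n+1}\right)=\binom nr-\frac{n+1-r}{n+1}M
=\frac{n+1-r}{n+1}\left(\binom{n+1}r-M\right)\ge0.
\]

Suppose now that $a\le n$. Extend $A$ to a set $N$ of size $n$, and put $t=r-1-(n-a)$, which may be negative. We claim that
\begin{equation}\label{eq:traces}
\sum_{B\in\cH}(|B|-t)\le\sum_{e\in N^{(r)}}(|e\cap A|-t).
\end{equation}
Every term on the right is positive, since an edge of $N$ has at most $n-a$ vertices outside $A$. If $B\in\cH$ contributes a positive term on the left, then $0\le r-|B|\le n-a$, so $B=e\cap A$ for some $e\in N^{(r)}$. Different sets $B$ give different edges $e$, and~\eqref{eq:traces} follows.

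The two sides of~\eqref{eq:traces} equal $aD-tM$ and $a\binom{n-1}{r-1}-t\binom nr$, respectively. Hence
\[
D\le\binom{n-1}{r-1}+\frac ta\left(M-\binom nr\right).
\]
Finally, $M\ge\binom nr$ and
\[
\frac ta=1-\frac{n-r+1}{a}\le1-\frac{n-r+1}{n}=\frac{r-1}{n},
\]
so $D\le L_n(M)$.
\end{proof}

The reduction in the next proof is that of~\cite{KN}; we include it for completeness.

\begin{lemma}\label{lem:gap}
If $v\in\F_\Delta$ and $v\ge2$, then there is a $u\in\F_\Delta$ with $v-\lambda_r(v-1)\le u<v$.
\end{lemma}

\begin{proof}
Let $W$ be an infinite $v$-coloured set, and let $A_0\subset W$ be a finite $v$-coloured set. For each $B\subset A_0$ with $|B|<r$ in turn, apply Ramsey's Theorem to the colouring $T\mapsto\Delta(B\cup T)$ of the $(r-|B|)$-element subsets of $W\setminus A_0$, each time passing to a further infinite subset. This gives an infinite set $Z\subset W\setminus A_0$ such that the colour of an edge of $A_0\cup Z$ depends only on its intersection with $A_0$.

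Let $A\subset A_0$ be minimal subject to $\gamma(A\cup Z)=v$. As $Z$ is monochromatic, $A$ is nonempty. For each of the $v-1$ colours $c$ that appear in $A\cup Z$ but not in $Z$, choose an edge $e_c$ of $A\cup Z$ of colour $c$. The sets $e_c\cap A$ are distinct, so by Lemma~\ref{lem:degree}, some $w\in A$ lies in at most $\lambda_r(v-1)$ of them. Deleting $w$ from $A\cup Z$ therefore destroys at most $\lambda_r(v-1)$ colours, and by the minimality of $A$, it destroys at least one.
\end{proof}

All our constructions have the following form. We take a finite set $A\subset\N$ and colour some of its nonempty subsets of size at most $r$. For $S\subset A$, let $f(S)$ be the number of colours used on subsets of $S$. We define $\Delta(e)$ to be the colour of $e\cap A$ if this set has been coloured, and a new background colour otherwise. If $X$ is infinite, then every subset of $X\cap A$ of size at most $r$, including the empty set, equals $e\cap A$ for some edge $e$ of $X$. Thus $\Delta$ uses exactly $f(A)+1$ colours, and
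\begin{equation}\label{eq:model}
\F_\Delta=\{f(S)+1:S\subset A\}.
\end{equation}

Our first construction shows that Lemma~\ref{lem:gap} is sharp for every $v$. Colourings of this shape were used for a different purpose in the proof of~\cite[Theorem~1.4]{KN}.

\begin{lemma}\label{lem:sharp}
For every integer $q\ge1$, there is a $(q+1)$-colouring $\Delta$ of $\N^{(r)}$ such that every element of $\F_\Delta$ other than $q+1$ is at most $q+1-\lfloor\lambda_r(q)\rfloor$.
\end{lemma}

\begin{proof}
Write $q=\binom nr+s$ with $n\ge r-1$ and $0\le s\le\binom n{r-1}$. Among the families of $s$ distinct $(r-1)$-element subsets of $[n]$, choose one, $\mathcal G$, that minimises the sum of the squares of the degrees. A standard switching argument shows that any two degrees differ by at most one. Indeed, if $\deg(x)\ge\deg(y)+2$, then more members of $\mathcal G$ contain $x$ but not $y$ than contain $y$ but not $x$. So we can replace $x$ by $y$ in some member without creating a repeated set, and this decreases the sum of squares. It follows that every degree in $\mathcal G$ is at least $\lfloor(r-1)s/n\rfloor$.

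Take $A=[n]$ and give distinct colours to the $q$ members of $[n]^{(r)}\cup\mathcal G$. By~\eqref{eq:pieces}, every element of $A$ lies in at least
\[
\binom{n-1}{r-1}+\left\lfloor\frac{(r-1)s}{n}\right\rfloor=\lfloor\lambda_r(q)\rfloor
\]
of these sets. Hence $f(A)=q$, while $f(S)\le q-\lfloor\lambda_r(q)\rfloor$ for every proper subset $S$ of $A$. The lemma follows from~\eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Clearly (i) implies (ii). If (iii) fails, then $q+1-\lfloor\lambda_r(q)\rfloor<p$, so (ii) fails by Lemma~\ref{lem:sharp}.

It remains to show that (iii) implies (i). Suppose that $\Delta$ is a $k$-colouring with $k\ge p$ and $\F_\Delta\cap[p,q]=\emptyset$. As $k\in\F_\Delta$, we have $k>q$. Let $v$ be the least element of $\F_\Delta$ exceeding $q$, and let $u$ be given by Lemma~\ref{lem:gap}. Then $u\le p-1$. Since $x-\lambda_r(x)$ is nondecreasing,
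\[
p-1\ge u\ge1+(v-1)-\lambda_r(v-1)\ge1+q-\lambda_r(q).
\]
Thus $\lambda_r(q)\ge q-p+2$, and (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Take $p=\binom nr+2$ and $q=\binom{n+1}r+1$. Then $q-p+1=\binom n{r-1}\ge1$, and
\[
\lambda_r(q)\le L_{n+1}(q)=\binom n{r-1}+\frac{r-1}{n+1}<\binom n{r-1}+1.
\]
So condition (iii) of Theorem~\ref{thm:intervals} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $x\ge0$ and $n\ge r-1$, put
\[
\ell_n(x)=\frac{(r-1)x+\binom nr}{2n-r+1}\qquad\text{and}\qquad\ell(x)=\min_{n\ge r-1}\ell_n(x).
\]
Both $E_r(m)$ and $\ell(m-1)$ lie in $[0,m-1]$, because $1\in\F_\Delta$ and $\ell_{r-1}(x)=x$. Let $d$ be an integer with $1\le d\le m-1$. We have $E_r(m)\ge d$ if and only if $\F_\Delta$ misses $[m-d+1,m+d-1]$ for some $k$-colouring $\Delta$ with $k\ge m$. By Theorem~\ref{thm:intervals}, this happens if and only if $2d\le\lambda_r(m+d-1)$, that is, if and only if
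\[
2dn\le(r-1)(m+d-1)+\binom nr\qquad\text{for all }n\ge r-1.
\]
This rearranges to $d\le\ell(m-1)$. Hence $E_r(m)=\lfloor\ell(m-1)\rfloor$, which is the required formula.

Next, we locate the minimum. For $n\ge r-1$, let
\[
b_n=\binom{n-1}{r-1}\qquad\text{and}\qquad x_n=\frac12\left(\binom{n-1}r+\binom nr\right),
\]
so that $0=x_{r-1}<x_r<\cdots$. From the identities
\[
x_n=\binom nr-\frac{b_n}2,\qquad x_{n+1}=\binom nr+\frac{b_{n+1}}2,\qquad r\binom nr=nb_n=(n-r+1)b_{n+1},
\]
we get $\ell_n(x_n)=b_n/2$ and $\ell_n(x_{n+1})=b_{n+1}/2$. In particular, $\ell_n$ and $\ell_{n+1}$ agree at $x_{n+1}$. As $\ell_n$ has the larger slope, $\ell_n(x)-\ell_{n+1}(x)$ has the same sign as $x-x_{n+1}$. It follows that $\ell=\ell_n$ on $[x_n,x_{n+1}]$, as asserted. In other words, $\ell$ is the piecewise linear function through the points $(x_n,b_n/2)$.

For $n\ge r$, the AM--GM inequality gives
\[
(r-1)!\,b_n=(n-1)(n-2)\cdots(n-r+1)\le(n-r/2)^{r-1}.
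\]
Since $rx_n=(n-r/2)b_n$, we obtain $(r-1)!\,b_n^r\le(rx_n)^{r-1}$, or equivalently, $b_n/2\le c_rx_n^{1-1/r}$. The last inequality also holds for $n=r-1$, when both sides vanish. By the concavity of $x^{1-1/r}$, we have $\ell(x)\le c_rx^{1-1/r}$ for all $x\ge0$, and so $E_r(m)\le c_r(m-1)^{1-1/r}$.

Finally, let $r=2$ and $d=\lfloor\sqrt{(m-1)/2}\rfloor$. We have just shown that $E_2(m)\le d$. On the other hand, $\ell$ is increasing and $m-1\ge2d^2=x_{2d+1}$, so $\ell(m-1)\ge b_{2d+1}/2=d$.
\end{proof}

We now turn to the upper bounds on $\psi_r$. Rainbow cliques give very small sets $\F_\Delta$, but only for special values of $k$, and the difficulty is to accommodate the remaining colours. In his work on Erickson's conjecture, Ran{\dj}elovi\'c~\cite{Ran} supplements a rainbow complete bipartite graph with randomly placed colours, all of which appear in every large subset of one vertex class. We also place the remaining colours at random. We have to control sets of all sizes, however, including those that miss some of these colours. We do so by showing that the number of missing colours is confined to a short interval.

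\begin{proof}[Proof of Theorem~\ref{thm:psi2}]
We may assume that $k$ is large. Choosing first $n$ and then $t\ge1$ as large as possible, write
\[
k-1=\binom n2+\binom t2+s,\qquad\text{where }\binom t2+s<n\text{ and }0\le s<t.
\]
Then $n=O(k^{1/2})$ and $t=O(k^{1/4})$. Let $A$ be the union of disjoint sets $U$ and $V$ of sizes $n$ and $t$, and give distinct colours to all the pairs in $U^{(2)}\cup V^{(2)}$. If $s=0$, then $f(A)=k-1$ and $f$ takes at most $(n+1)(t+1)$ values, so we are done.

Suppose that $s\ge1$, so that $t\ge2$. Colour each pair with one end in $U$ and the other in $V$ independently and uniformly at random with one of $s$ new colours, which we call \emph{extra} colours. For $1\le x\le n$ and $1\le y\le t$, put
\[
\mu(x,y)=\frac sy\left(\log\frac nx+4\right).
\]

\begin{claim}\label{cl:graph}
With positive probability, every extra colour is used and, for all $X\subset U$ and $Y\subset V$ with $|X|\ge t$ and $Y\ne\emptyset$, at most $\mu(|X|,|Y|)$ extra colours are missing from the pairs between $X$ and $Y$.
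\end{claim}

\begin{proof}
Let $|X|=x\ge t$ and $|Y|=y\ge1$, and let $C$ be a set of more than $\mu(x,y)$ extra colours. The probability that no colour of $C$ appears between $X$ and $Y$ is
\[
(1-|C|/s)^{xy}\le\exp(-\mu(x,y)xy/s)=(x/n)^x\exp(-4x).
\]
For a given $x\ge t$, the number of triples $(X,Y,C)$ is at most $\binom nx4^t\le(n/x)^x\exp(3x)$. So the second property fails with probability at most $\sum_{x\ge2}\exp(-x)<1/2$. The first fails with probability at most $s\exp(-nt/s)\le n\exp(-n)<1/2$.
\end{proof}

Fix a colouring as in Claim~\ref{cl:graph}; then $f(A)=k-1$. We count the values of $f(X\cup Y)$, where $X\subset U$ and $Y\subset V$ have sizes $x$ and $y$. If $x<t$, then $f(X\cup Y)\le2\binom t2+s<2n$, so these sets give at most $2n$ values. The sets with $x\ge t$ and $y=0$ give at most $n$ values. In all other cases,
\[
0\le\binom x2+\binom y2+s-f(X\cup Y)\le\mu(x,y).
\]
Since $\sum_{x=1}^n\log(n/x)=\log(n^n/n!)\le n$, it follows from~\eqref{eq:model} that
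\[
\psi_2(k)\le3n+\sum_{x=1}^n\sum_{y=1}^t\bigl(1+\mu(x,y)\bigr)\le3n+nt+5ns(1+\log t)=O(k^{3/4}\log k).\qedhere
\]
\end{proof}

For hypergraphs, we place a rainbow clique on the sets of size about $r/2$, and use the sets of size $r$ to carry the remaining colours. We shall need McDiarmid's inequality~\cite{McD} in the following form. If $g$ is a function of $N$ independent random variables, and changing any one variable changes $g$ by at most $1$, then $\mathbb P(|g-\mathbb Eg|\ge\tau)\le2\exp(-2\tau^2/N)$ for every $\tau>0$.

\begin{proof}[Proof of Theorem~\ref{thm:psir}]
Again, we may assume that $k$ is large. Put
\[
d=\lfloor r/2\rfloor+1\qquad\text{and}\qquad h=r-d+2,
\]
so that $2\le d\le r-1$ and $h\ge3$. Write $k-1=\binom nd+s$ with $0\le s<\binom n{d-1}$; then $n=\Theta(k^{1/d})$. Let $A=[n]$, and give distinct colours to the members of $A^{(d)}$. If $s=0$, then $f(A)=k-1$ and $f$ takes at most $n+1=O(k^{2/(r+1)})$ values. So suppose that $s\ge1$.

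Since $\binom n{i+1}\le n\binom ni$, repeated division with remainder gives
\[
s=\sum_{i=0}^{d-2}a_i\binom ni
\]
for some integers $0\le a_i<n$. We introduce $s$ \emph{extra} colours, namely the pairs $(B,j)$ with $B\subset A$, $|B|\le d-2$ and $1\le j\le a_{|B|}$. Call $(B,j)$ \emph{available} to a set $S\subset A$ if $B\subset S$. The number of extra colours available to a set of size $x$ is
\[
P(x)=\sum_{i=0}^{d-2}a_i\binom xi.
\]
Note that $P(n)=s\le n^d$ and $1\le P(r)\le2^rn$.

Independently for each $e\in A^{(r)}$, give $e$ a uniformly random extra colour from among those available to it. Let $g(S)$ be the number of extra colours used on $S^{(r)}$. Then
\begin{equation}\label{eq:fg}
f(S)=\binom{|S|}d+g(S)\qquad\text{and}\qquad g(S)\le P(|S|).
\end{equation}
By symmetry, $\mathbb Eg(S)$ depends only on $|S|$. Define
\[
w(x)=\frac{(x/r)^h}{2^rn\log n},
\]
and let $x_*$ be the least positive integer with $w(x_*)\ge2d$. Then $x_*=\Theta((n\log n)^{1/h})$, so $r\le x_*\le n$.

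\begin{claim}\label{cl:hyper}
With positive probability, the following hold for every $S\subset A$, where $x=|S|$.
\begin{enumerate}
\item[(a)] $|g(S)-\mathbb Eg(S)|\le(x^{r+1}\log n)^{1/2}$.
\item[(b)] If $x\ge x_*$, then $P(x)-g(S)<4x/w(x)$.
\end{enumerate}
\end{claim}

\begin{proof}
If $x<r$, then $g(S)=0$ and there is nothing to prove, so fix $S$ with $x\ge r$. The quantity $g(S)$ depends on $\binom xr\le x^r$ independent choices, each of which affects it by at most $1$. By McDiarmid's inequality, (a) fails for $S$ with probability at most $2n^{-2x}$.

Now suppose that $x\ge x_*$, and put $\mu=\lceil4x/w(x)\rceil$. If $B\subset S$ and $|B|=i\le d-2$, then the number of edges of $S$ containing $B$ is
\[
\binom{x-i}{r-i}\ge\left(\frac{x-i}{r-i}\right)^{r-i}\ge\left(\frac xr\right)^h.
\]
Fix a set $C$ of $\mu$ extra colours available to $S$, and let $\mu_e$ be the number of these that are available to the edge $e$. Then $\sum_{e\in S^{(r)}}\mu_e\ge\mu(x/r)^h$. The probability that no colour of $C$ is used on $S^{(r)}$ is therefore
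\[
\prod_{e\in S^{(r)}}\left(1-\frac{\mu_e}{P(r)}\right)\le\exp\left(-\frac{\mu(x/r)^h}{2^rn}\right)=n^{-\mu w(x)}.
\]
There are at most $n^{d\mu}$ choices for $C$, and $w(x)\ge2d$. So (b) fails for $S$ with probability at most $n^{-\mu w(x)/2}\le n^{-2x}$.

As there are at most $n^x$ sets of size $x$, the total probability of failure is at most $\sum_{x\ge r}3n^{-x}<1$.
\end{proof}

Fix a colouring as in Claim~\ref{cl:hyper}. Since $h\ge3$, we have $4x/w(x)=O(x^{-2}n\log n)$, which is less than $1$ when $x=n$. Hence $g(A)=s$ by (b), and so $f(A)=k-1$.

By~\eqref{eq:fg} and (b), the number of values that $f$ takes on sets of size at least $x_*$ is at most
\[
\sum_{x=x_*}^n\left(1+\frac{4x}{w(x)}\right)=O\left(n+\frac{n\log n}{x_*}\right)=O(n).
\]
By~\eqref{eq:fg} and (a), the number of values that it takes on smaller sets is at most
\[
\sum_{x=0}^{x_*-1}\left(1+2(x^{r+1}\log n)^{1/2}\right)=O\left(x_*^{(r+3)/2}(\log n)^{1/2}\right).
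\]
Thus~\eqref{eq:model} gives
\[
\psi_r(k)=O\left(n+(n\log n)^{(r+3)/(2h)}(\log n)^{1/2}\right).
\]
If $r$ is odd, then $d=(r+1)/2$ and $h=(r+3)/2$, so this bound is $O(k^{2/(r+1)}(\log k)^{3/2})$. If $r$ is even, then $d=h=(r+2)/2$, and the bound is $k^{2(r+3)/(r+2)^2+o(1)}$. This is $O(k^{2/(r+1)})$, because $(r+1)(r+3)<(r+2)^2$.
\end{proof}

\section{Conclusion}

Two questions remain. Theorem~\ref{thm:approx} gives the best approximation that can be guaranteed in terms of $r$ and $m$, and its proof shows that the worst case occurs with $k=m+E_r(m)$ colours. One could also prescribe $k$, and ask for the largest possible distance from $m$ to $\F_\Delta$ among $k$-colourings. For $r=2$, the assertion that this distance is positive whenever $k>m>2$ is Erickson's conjecture. The results of~\cite{SW,Ran} leave finitely many cases of that conjecture, and we do not settle them here.

We have also not determined the order of $\psi_r(k)$ for general $k$. For graphs, Theorem~\ref{thm:psi2} and the lower bound of~\cite{Nar} place it between constant multiples of $k^{1/2}$ and $k^{3/4}\log k$. A typical $k$ is at distance of order $k^{1/2}$ from the nearest triangular number, and we see no way of accommodating that many additional colours without multiplying the number of values by about $k^{1/4}$. We therefore conjecture that $\psi_2(k)=k^{3/4+o(1)}$ for almost all $k$.

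\end{document}
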